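\documentclass[aps,prd,amssymb,eqsecnum,nofootinbib,a4paper,twocolumn]{revtex4}
\usepackage{amsmath,amsfonts,amssymb,bm}
\allowdisplaybreaks
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\br}{{\mathbf r}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cD}{{\cal D}}

\begin{document}

\title{Massless limit of the classical gravitational scattering angle
beyond the post-Minkowskian expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Using the retarded gravitational self-force, we compute the high-energy
scattering angle $\chi$ of a body of mass $m$ through third order in
$\alpha=GE/b$, and exactly in the ratio $\xi=Q/m$ of the momentum transfer to
the mass. We show that the angle has a finite massless limit, $\xi\to\infty$,
although the energy loss and the transverse impulse both diverge
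logarithmically. The limit is
$\frac12\chi=2\alpha+(16B/\pi-8/3)\alpha^3$, where $B\simeq2.99$ is an explicit
one-dimensional integral. The coefficient of $\alpha^3$, about $12.6$, differs
from the value $16/3$ of Amati, Ciafaloni and Veneziano, which we recover as
the $G^3$ term of the opposite expansion, $\xi\ll1$. The difference is
nonanalytic in $G$ and is absent at every finite post-Minkowskian order.
\end{abstract}

\maketitle

\section{Introduction}

The conservative scattering angle of two point masses at the third
post-Minkowskian (3PM) order \cite{Bern} diverges logarithmically at high
energy. Following the work of Ref.~\cite{DHRV20}, Damour \cite{Damour20}
showed that classical radiation reaction cancels this divergence. The corrected
angle tends to the eikonal result of Amati, Ciafaloni and Veneziano (ACV)
\cite{ACV},
\be\label{ACV}
\tfrac12\chi^{\rm ACV}=2\alpha+\tfrac{16}{3}\alpha^3 ,\qquad \alpha=\frac{GE}{b},
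\ee
where $E$ is the center-of-mass (c.m.) energy and $b$ the impact parameter.

In Eq.~\eqref{ACV} the masses are sent to zero \emph{after} expanding in $G$.
The impulse is now known at orders $G^4$ \cite{Dlapa} and $G^5$
\cite{Driesse,G5}, and already at order $G^4$ this procedure gives a divergent
result. The reason goes back to D'Eath \cite{DEath}: at high energy the PM
series is an expansion in
\be\label{xi}
\xi_A=\frac{Q}{m_A},\qquad Q\simeq\frac{2GE^2}{b}
\ee
(we use the notation of Ref.~\cite{DHRV22}). A massless limit at fixed $G$, $E$
and $b$ requires $\xi_A\to\infty$, whereas the PM expansion requires
$\xi_A\ll1$.

The radiation emitted at $\xi_A=\infty$ was obtained in Refs.~\cite{GV,CCCV}
(see also \cite{Rosi}). Recently, Saavedra \cite{Saavedra} resummed the
high-energy impulse at fixed $\xi_A$ from scattering amplitudes. Damgaard and
Plant\'e \cite{DP} showed that the resulting PM series diverges, and Bohnenblust
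et al.\ \cite{Boh} computed the waveform and the radiated momentum for a body
crossing a shock wave. These works leave the massless limit of the deflection
unsettled. Ref.~\cite{Saavedra} concluded that the scattering angle contains a
term $\alpha^3\ln\xi$, and so has no such limit. Earlier, Ref.~\cite{Damour19}
had argued for a conservative contribution of order $G^3\ln G$.

Here we consider the angle $\chi$ between the incoming and outgoing momenta of
a body, in the incoming c.m.\ frame. We expand in $\alpha$ at fixed $\xi$, and
then study the coefficient of $\alpha^3$ as a function of $\xi$. We show that:
(i) this coefficient follows from a single elementary kernel, which describes
the retarded self-force; (ii) it has a finite limit when $\xi\to\infty$, with no
logarithm of the mass or of $G$; and (iii) this limit is strictly larger than
the ACV value, and is given by Eqs.~\eqref{Bint} and \eqref{main} below.
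Statements (ii) and (iii) are our main results. The impulse found on the way
agrees with that of Ref.~\cite{Saavedra}, which provides an independent check.

Two ingredients are borrowed from earlier work. The first is the propagation of
characteristic data displaced by a shock wave, used for computing radiation in
Refs.~\cite{DEath,GV}. The second is the standard result of first-order
self-force theory that a small body follows a geodesic of the background
perturbed by the regular, source-free part of its own field \cite{DW,PPV}.

\section{Motion of a body through a gravitational shock wave}

We first take body 2 to be massless, and restore its mass at the end of
Sec.~\ref{secangle}. Body 1 has mass $m\equiv m_1$. In its initial rest frame,
body 2 has energy $\mu$ and moves along the $x^3$ axis. With\footnote{We set
$c=1$ and use the signature $(-+++)$. Latin indices and boldface vectors refer
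to the transverse plane.} $u=x^0-x^3$ and $v=\frac12(x^0+x^3)$, the field of
body 2 is the Aichelburg--Sexl metric \cite{AS}
\begin{align}
ds^2&=-2\,du\,dv+d\bx^2+2\varphi(\bx)\delta(u)\,du^2 ,\nonumber\\
\varphi(\bx)&=-4G\mu\ln|\bx| .
\end{align}
It consists of two flat half-spaces, glued along $u=0$ with the shift
$v_+=v_-+\varphi(\bx)$ \cite{Penrose,DtH}.

Let $p^-\equiv p^0-p^3=-p_v$. A test body at rest at $\bx=\bb$ keeps $p^-=m$
when it crosses the shock, and acquires the transverse momentum
$m\nabla\varphi(\bb)=-Q\,\bb/b$, with $Q=4Gm\mu/b$. Since $E^2=m^2+2m\mu$, the
parameters of the problem are related by
\be\label{param}
\xi=\frac{4G\mu}{b},\qquad \epsilon\equiv\frac{Gm}{b},\qquad
\alpha^2=\tfrac12\epsilon\,\xi+\epsilon^2 .
\ee
At fixed $\xi$, the self-force expansion in $\epsilon$ is therefore an expansion
in $\alpha^2$, with $\epsilon=2\alpha^2/\xi+O(\alpha^4)$.

It is convenient to use the outgoing rest frame of the test body for $u>0$. Put
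$\br=\bx-\bb$. A translation in $v$ and a null rotation about $\partial_v$,
applied to the half-space $u>0$, remove the constant and linear terms of
$\varphi$. The shift becomes
\begin{align}
W(\br)&=\varphi(\bb+\br)-\varphi(\bb)-\br\cdot\nabla\varphi(\bb)
=\xi\,b\,w(z),\nonumber\\
w(z)&={\rm Re}\,z-\ln|1+z| ,\label{w}
\end{align}
where $z=(r_1+ir_2)/b$ and the first axis is along $\bb$. This is the function
that governs the radiation in Refs.~\cite{GV,CCCV}. In these coordinates the
unperturbed worldline is $u=\tau$, $v=\tau/2$, $\br=0$ for all proper times
$\tau$.

The null rotation preserves $p^-$ and adds a constant vector to $\bp/p^-$.
Hence, if the self-force changes the momentum by $(\delta\bp,\delta p^-)$ in the
new coordinates, the outgoing momentum in the original frame satisfies, to first
order,
\be\label{V}
{\mathbf V}\equiv\frac{\bp}{p^-}=-\xi\frac{\bb}{b}+\frac{\delta\bp}{m},\qquad
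\kappa\equiv\frac{p^-}{m}=1+\frac{\delta p^-}{m}.
\ee

The function $w$ is harmonic except at $z=-1$, and satisfies
\be\label{wprop}
w=\tfrac12{\rm Re}\,z^2+O(|z|^3),\qquad |\nabla w|=\frac{|z|}{|1+z|}.
\ee
Its averages over circles centered at $z=0$ are
\be\label{avg}
\langle w\rangle=-\theta(|z|-1)\ln|z|,\qquad
\langle\partial_1w\rangle=\theta(|z|-1).
\ee

\section{Retarded field at first order in the mass}

We write the $O(m)$ metric perturbation in the gauge $h_{v\mu}=0$. The absence
of incoming radiation is imposed by requiring $h_{\mu\nu}\to0$ as
$v\to-\infty$. In a flat, source-free region, $R_{vv}=0$ then gives $h_{ii}=0$,
while $R_{vi}=R_{vu}=0$ give $\partial_vh_{ui}=\partial_jh_{ij}$ and
$\partial_vh_{uu}=\partial_ih_{ui}$. We are left with
\be\label{vac}
(2\partial_u\partial_v-\nabla^2)h_{ij}=0,\qquad
\partial_v^2h_{uu}=\partial_i\partial_jh_{ij}.
\ee

Ahead of the shock, the perturbation is the static field $h^C$ of the mass $m$.
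It can be found from the gauge-invariant curvature components $R_{vivj}$. In
harmonic gauge one has $h_{vv}=4Gm/R$, $h_{vi}=0$ and
$h_{ij}\propto\delta_{ij}$, where $R$ is the distance to the body. The
trace-free part of $R_{vivj}$ is thus
$-6Gm(r_ir_j-\frac12r^2\delta_{ij})/R^5$. In our gauge
$R_{vivj}=-\frac12\partial_v^2h_{ij}$. Two integrations from $v=-\infty$ give,
for $r\ne0$,
\be
h^C_{ij}=4Gm\,e_{ij}\,g(v-\tfrac12u,r),\qquad
e_{ij}=\frac{r_ir_j-\frac12r^2\delta_{ij}}{r^4},
\ee
where, with $R=\sqrt{v^2+r^2}$,
\be\label{g}
g(v,r)=\frac{(R+v)^2}{R},\qquad \partial_v^2g=\frac{3r^4}{R^5}.
\ee
Note that $g\simeq r^4/(4|v|^3)$ for $v\to-\infty$, and $g\simeq4v$ for
$v\to+\infty$.

In the perturbed spacetime the surface $u=0$ is still null. Its generators are
labeled by $\br$, and $v$ is an affine parameter along them. As the shock
carries no surface pressure, the gluing maps generators to generators and affine
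parameters to affine parameters \cite{Penrose,BI}. It is then fixed by its form
at $v\to-\infty$, where the perturbation vanishes. The shift $W$ therefore
receives no $O(m)$ correction. Continuity of the induced metric gives
\be
h_{ij}(0^+,v,\br)=h_{ij}\big(0^-,v-W(\br),\br\big).
\ee

Behind the shock we write $h=h^C+h^F$. The source is the same body at rest, so
$h^F$ is a vacuum solution. Its data on $u=0^+$ are
\be\label{A}
A_{ij}(v,\br)=4Gm\,e_{ij}\,\big[g(v-W,r)-g(v,r)\big].
\ee
The gauge singularity of $h^C$ on the half-line $r=0$, $v>0$ drops out of this
difference because $W=O(r^2)$. The retarded solution of the wave equation in
\eqref{vac} is
\be\label{kirch}
h^F_{ij}(u,v,\br)=\int\frac{d^2s}{2\pi u}\,
(\partial_vA_{ij})\Big(v-\frac{s^2}{2u},\br+{\mathbf s}\Big).
\ee
If $\br'=\br+{\mathbf s}$ is used as the integration variable, the trace-free
part of $\partial_i\partial_j$ acts on the integrand as that of
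$u^{-2}s_is_j\partial_v^2$. The second equation in \eqref{vac} thus gives
\be\label{huu}
h^F_{uu}(u,v,\br)=\int\frac{d^2s}{2\pi u^3}\,s_is_j\,
(\partial_vA_{ij})\Big(v-\frac{s^2}{2u},\br+{\mathbf s}\Big).
\ee

\section{Self-force contribution to the impulse}

The static field $h^C$ exerts no force on the body. The body is therefore
unperturbed for $\tau<0$, and follows a geodesic of $\eta+h^F$ for $\tau>0$. The
covariant components $p_i$ and $p_v$ are tangent to the front, and are
continuous at $\tau=0$ because $\nabla W(0)=0$.

No additional term can be localized at the crossing event. Such a term would be
$Gm^2$ times a polynomial in the derivatives of $W$ at $\br=0$, with the
dimension of an inverse length. The only candidate is
$\partial_i\partial_jW(0)$. Being trace-free, it yields neither a scalar nor a
vector.

Along the worldline, $h^F_{\mu\nu}\dot x^\mu\dot x^\nu=h^F_{uu}$, and $h^F$
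decays as $1/\tau$. Hence
\be
\delta p_a=\frac m2\int_0^\infty d\tau\,
(\partial_ah^F_{uu})(\tau,\tfrac12\tau,0),\qquad a=i,v .
\ee
We insert Eq.~\eqref{huu}, rename ${\mathbf s}$ as $\br$, and trade $\tau$ for
$v=(\tau^2-r^2)/(2\tau)$. Then $\tau=R+v$ and $d\tau=\tau\,dv/R$. Using
$(R+v)(R-v)=r^2$, we find
\be\label{overlap}
\delta p_a=\frac{m}{4\pi}\int d^2r\,dv\;e_{jk}\,g(-v,r)\,
\partial_a\partial_vA_{jk}(v,\br).
\ee
Near $r=v=0$ the leading term of the integrand is homogeneous of degree $-3$. It
is linear in $\partial_i\partial_jW(0)$ and vanishes upon azimuthal integration.
The remainder is absolutely integrable. Here and below, the azimuthal
integration is performed first.

The $v$ integral is a convolution. Define
\be
F(r,r',y)=\int dv\;g(-v,r)\,\partial_vg(v+y,r').
\ee
An integration by parts shows that $F$ is symmetric in $r$ and $r'$. Scaling
gives $\partial_yF(r,r,y)=r\,\cK(y/r)$, where
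\be\label{K}
\cK(y)=\int_{-\infty}^{\infty}ds\;k(s)\,g(y-s,1),\quad
k(s)=\frac{3}{(1+s^2)^{5/2}} .
\ee
Since $e_{jk}e_{jk}=1/(2r^4)$, the $v$ component of Eq.~\eqref{overlap} reads
\be\label{dpminus}
\delta p^-=-\frac{Gm^2}{2\pi}\int\frac{d^2r}{r^3}
\Big[\cK\Big(-\frac Wr\Big)-\cK(0)\Big].
\ee

For $a=i$, the derivative acts on $e_{jk}$, on $r'$ and on $W$. By the symmetry
of $F$, the integrand of $(Gm^2/\pi)\int d^2r$ is
\be
\partial_i\Big[\frac{F(r,r,-W)-F(r,r,0)}{4r^4}\Big]
-\frac{\partial_iW}{4r^3}\,\cK\Big(-\frac Wr\Big).
\ee
The bracket is $O(r^{-2})$ at infinity. Near $r=0$ it equals
$-\cK(0)W/(4r^3)+O(1)$, whose leading part is a quadrupole and has no flux
through a small circle. The total derivative therefore drops out, leaving
\be\label{dpperp}
\delta\bp=-\frac{Gm^2}{4\pi}\int\frac{d^2r}{r^3}\,\nabla W\;
\cK\Big(-\frac Wr\Big).
\ee

We shall need a few properties of the kernel. One has $\int k\,ds=4$ and
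$g(s,1)=2s+(1+2s^2)/\sqrt{1+s^2}$. It follows that
\begin{align}
\cK(y)-\cK(-y)&=16\,y ,\label{odd}\\
\cK(0)&=3\int\frac{(1+2s^2)\,ds}{(1+s^2)^3}=\frac{15\pi}{8}.\label{K0}
\end{align}
By Eq.~\eqref{g}, $\cK''$ is the convolution $k*k$. It is even and positive,
with total integral $16$. As $\cK$ and $\cK'$ vanish at $-\infty$, two
integrations give
\begin{align}
\cK(y)&=16\,y\,\theta(y)+\cD(y),\label{split}\\
\cD(y)&=\int_{|y|}^\infty ds\,(s-|y|)\,(k*k)(s).\nonumber
\end{align}
In particular,
\be\label{Dbound}
0<\cD(y)\le\cD(0)=\frac{15\pi}{8},\qquad \cD(0)-\cD(y)\le8|y| .
\ee
Finally, the Fourier transform of $k$ is $2\omega^2K_2(|\omega|)$, so that
\be\label{bessel}
\cK(y)=\frac{15\pi}{8}+8y+\frac8\pi\int_0^\infty d\omega\,
\omega^2K_2^2(\omega)\sin^2\frac{\omega y}{2}.
\ee

\section{Scattering angle to all orders in $G$}\label{secangle}

The c.m.\ frame is reached by a boost along $x^3$. Let $P=(E^2-m^2)/(2E)$ be the
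c.m.\ momentum, so that $Q=4\alpha P$. In this frame the incoming body has
$p^-=E$. The outgoing body has $p^-=\kappa E$, $|\bp|=m\kappa V$ and
$p^+=(m^2+\bp^2)/p^-$, where $V=|{\mathbf V}|$. Therefore
\be
\tan\chi=\frac{2|\bp|}{p^--p^+}=\frac{2mEV}{E^2-m^2\kappa^{-2}-m^2V^2}.
\ee
At fixed $\xi$, both $m^2/E^2$ and $1-\kappa$ are $O(\alpha^2)$. The right-hand
side is thus $2\Theta/(1-\Theta^2)+O(\alpha^5)$, with $\Theta=mV/(2P)$. This
gives
\be\label{tan}
\tan\frac\chi2=2\alpha\,\frac V\xi+O(\alpha^5).
\ee
To this order the angle depends on $V$ but \emph{not} on the loss $1-\kappa$.

Inserting Eqs.~\eqref{param}, \eqref{V}, \eqref{dpminus} and \eqref{dpperp}, we
obtain, to first order in the self-force,
\be\label{TL}
\tan\frac\chi2=2\alpha+\alpha^3\,T(\xi),\qquad \kappa=1-\alpha^2L(\xi),
\ee
where
\begin{align}
T(\xi)&=\frac1{\pi\xi}\int\frac{d^2z}{|z|^3}\,\partial_1w\;
\cK\Big(-\frac{\xi w}{|z|}\Big),\label{T}\\
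L(\xi)&=\frac1{\pi\xi}\int\frac{d^2z}{|z|^3}
\Big[\cK\Big(-\frac{\xi w}{|z|}\Big)-\cK(0)\Big].\label{L}
\end{align}
The transverse impulse is
\be\label{imp}
|\bp|=m\kappa V=Q\Big[1+\alpha^2\big(\tfrac12T-L\big)\Big].
\ee

When the last term of Eq.~\eqref{bessel} is inserted in Eqs.~\eqref{L} and
\eqref{imp}, it reproduces the radiative functions $f^-$ and $f_\perp$ of
Ref.~\cite{Saavedra}, in the form given by Eq.~(7) of Ref.~\cite{DP} and
Eq.~(24) of Ref.~\cite{Boh}. The coupling $\alpha_1$ of
Refs.~\cite{Saavedra,DP} is our $\xi/2$.

For $m_2\ne0$ we use one result of Ref.~\cite{Saavedra} (Eqs.~(8)--(12) there).
To the present order, at fixed $\xi_1$ and $\xi_2$, the transverse and minus
components of the impulse of body 1 depend on $m_2$ only through the 2PM term.
That term multiplies $Q$ by $1+\frac{15\pi}{16}G(m_1+m_2)/b$. Hence
\be\label{two}
\tan\frac{\chi_1}2=2\alpha+\alpha^3\Big[T(\xi_1)+\frac{15\pi}{4\xi_2}\Big],
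\ee
and similarly with $1\leftrightarrow2$.

\section{Post-Minkowskian and massless limits of the scattering angle}

\subsection{Post-Minkowskian limit}

The terms $15\pi/8$ and $8y$ of the kernel require three integrals,
\begin{gather}
\int\frac{d^2z}{|z|^3}\,\partial_1w=2\pi,\qquad
\int\frac{d^2z}{|z|^4}\,w=-\frac\pi2,\nonumber\\
\int\frac{d^2z}{|z|^4}\,w\,\partial_1w=-\pi .\label{three}
\end{gather}
The first two follow from Eq.~\eqref{avg}. For the third, the Fourier series of
$\ln|1+z|$ gives
\be
2\langle w\,\partial_1w\rangle=
\begin{cases}|z|^2+\ln(1-|z|^2),&|z|<1,\\ -1-\ln(|z|^2-1),&|z|>1,\end{cases}
\ee
and each of the two ranges contributes $-\pi/2$.

The next order involves $\cK''(0)=315\pi/128$ and two moments, which reduce to
derivatives of the Beta-function integral used in Ref.~\cite{DP}. With
$l=\ln4$, they are $\int d^2z\,w^2/|z|^5=\frac{4\pi}9(1+l)$ and
$\int d^2z\,w^2\partial_1w/|z|^5=\frac{2\pi}3(l^2-1)$. Thus
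\begin{align}
T(\xi)&=\frac{15\pi}{4\xi}+8+\frac{105\pi}{128}(l^2-1)\,\xi+O(\xi^3),
\label{Tsmall}\\
L(\xi)&=4+\frac{35\pi}{64}(1+l)\,\xi+O(\xi^3).\label{Lsmall}
\end{align}

Each term can be compared with a known result. The first term of $T$ is the
high-energy 2PM angle. The second gives
$\frac12\chi=2\alpha+(8-\frac83)\alpha^3$, which is Eq.~\eqref{ACV}. The ACV
coefficient thus comes entirely from the odd part \eqref{odd} of the retarded
kernel. The first term of $L$ is the elastic recoil, and the second is the
high-energy 3PM radiative loss \cite{HPRZ}. Lastly, the $G^4$ term of
Eq.~\eqref{imp} is $\frac{35\pi}{256}(3l^2-4l-7)\,Q\alpha^2\xi$. This agrees
with Appendix B of Ref.~\cite{Saavedra}, where it was checked against the 4PM
impulse.

\subsection{Massless limit}

Inserting the decomposition \eqref{split} in Eq.~\eqref{T} gives
\be\label{Tsplit}
T(\xi)=\frac{16}{\pi}B+\frac1{\pi\xi}\int\frac{d^2z}{|z|^3}\,\partial_1w\;
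\cD\Big(\frac{\xi w}{|z|}\Big),
\ee
where
\be\label{B2d}
B=\int_{w<0}\frac{d^2z}{|z|^4}\,|w|\,\partial_1w .
\ee
The integral $B$ converges absolutely. Its integrand is $O(1/|z|)$ at the origin
and $O(|z|^{-3})$ at infinity, and the point $z=-1$ lies outside the domain.

We now bound the last term of Eq.~\eqref{Tsplit}. For $|z|>\frac12$ the function
$|\partial_1w|/|z|^3$ is integrable and $\cD$ is bounded, so this region
contributes $O(1/\xi)$. For $|z|<\frac12$, Eq.~\eqref{avg} allows us to replace
$\cD$ by $\cD-\cD(0)$. In this disk $|w|\le|z|^2$ and
$|\partial_1w|\le2|z|$. By Eq.~\eqref{Dbound}, its contribution is at most
\be
\frac4\xi\int_0^{1/2}\frac{d\rho}{\rho}\,
\min\Big(8\xi\rho,\frac{15\pi}{8}\Big).
\ee
We conclude that
\be\label{Tlim}
T(\xi)=\frac{16}{\pi}B+O\Big(\frac{\ln\xi}{\xi}\Big),\qquad\xi\to\infty .
\ee

The loss behaves differently. The term $8y$ of $\cK$ contributes $4$ to $L$. The
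even part of $\cK(y)-\cK(0)$ is $O(y^2)$, and it also equals $8|y|+O(1)$. We use
the first estimate for $|z|<1/\xi$ and the second for $|z|>1/\xi$. With
Eq.~\eqref{wprop}, this gives
\be\label{Llim}
L(\xi)=\frac8\pi\int_{|z|>1/\xi}\!\!d^2z\,\frac{|w|}{|z|^4}+O(1)
=\frac{16}{\pi}\ln\xi+O(1).
\ee
The logarithm therefore reduces the transverse and longitudinal momenta by the
same factor $\kappa$, and leaves their ratio unchanged.

It remains to evaluate $B$. Let $H=w^2\theta(-w)$, which is continuously
differentiable, and let $X={\rm Re}\,z$. We have
$\nabla^2H=2\theta(-w)|\nabla w|^2$ and $\nabla^2(X/|z|^4)=8X/|z|^6$. Since
$H=O(|z|^4)$ at the origin and $H=O(|z|^2)$ at infinity, we may integrate by
parts without boundary terms:
\begin{align}
B&=-\frac12\int d^2z\,\frac{\partial_1H}{|z|^4}
=-2\int d^2z\,\frac{XH}{|z|^6}\nonumber\\
&=-\frac14\int d^2z\,\frac{X\,\nabla^2H}{|z|^4}
=-\frac12\int_{w<0}\frac{d^2z}{|1+z|^2}\,{\rm Re}\frac1z .
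\end{align}

Now put $\zeta=1+z=e^{\lambda+i\phi}$, so that $d^2z/|\zeta|^2=d\lambda\,d\phi$.
The condition $w<0$ becomes $\cos\phi<(1+\lambda)e^{-\lambda}$. It can be met
only for $\lambda>\lambda_0$, where $\lambda_0\simeq-1.27846$ is the root of
$1+\lambda+e^\lambda=0$. Moreover,
\be
{\rm Re}\frac1z=\partial_\phi\arg\Big(1-\frac1\zeta\Big),
\ee
and this argument vanishes at $\phi=\pi$. The two half-planes contribute
equally, and the $\phi$ integration gives
\be\label{Bint}
B=\int_{\lambda_0}^\infty\beta(\lambda)\,d\lambda,\qquad
\cot\beta=\frac{e^{2\lambda}-1-\lambda}{\sqrt{e^{2\lambda}-(1+\lambda)^2}},
\ee
with $0<\beta<\pi$. Geometrically, $\beta$ is the angle under which the segment
joining the two bodies is seen from a point of the curve $w=0$. This curve,
$|\zeta e^{1-\zeta}|=1$, is Szeg\H o's curve together with its two unbounded
branches.

The ACV value $T=8$ would correspond to $B=\pi/2$. This is excluded by an
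elementary bound. On $-\frac34\le\lambda<0$ the convex function
$e^{2\lambda}-1-\lambda$ is negative, so that $\beta>\pi/2$. For $\lambda>0$,
the point of the curve has ${\rm Re}\,z=\lambda$ and
$({\rm Im}\,z)^2=e^{2\lambda}-(1+\lambda)^2>\lambda^2$. Then
$\beta>\sin\beta=e^{-\lambda}\,{\rm Im}\,z/|z|>e^{-\lambda}/\sqrt2$. Hence
\be
B>\frac{3\pi}{8}+\frac1{\sqrt2}>\frac\pi2 .
\ee

An approximate value is easily obtained by hand. Put
$\lambda=\lambda_0(1-\sigma^2)$ for $\lambda<0$, and $\lambda=-\ln\sigma$ for
$\lambda>0$. The two integrands are then:
\begin{center}
\begin{tabular}{c|ccccc}
$\sigma$ & $0$ & $1/4$ & $1/2$ & $3/4$ & $1$\\ \hline
$\sigma\beta\ (\lambda<0)$ & $0$ & $0.1663$ & $0.6500$ & $1.4056$ & $2.3562$\\
$\beta/\sigma\ (\lambda>0)$ & $1$ & $0.9263$ & $0.8647$ & $0.8195$ & $0.7854$
\end{tabular}
\end{center}
The five-point Newton--Cotes rule gives
$B\simeq2|\lambda_0|\times0.8288+0.875\simeq2.99$. The five-point Gauss rule
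gives the same two contributions to three decimals.

Combining Eqs.~\eqref{TL} and \eqref{Tlim}, the massless limit of the scattering
angle is
\be\label{main}
\frac12\chi=2\alpha+\Big(\frac{16B}{\pi}-\frac83\Big)\alpha^3
\simeq2\alpha+12.6\,\alpha^3 .
\ee
By Eq.~\eqref{two}, both bodies are deflected by this same angle when
$\xi_1,\xi_2\to\infty$, whatever the ratio of their masses.

\section{Discussion}

Equations \eqref{ACV} and \eqref{main} are two features of the single function
$T(\xi)$. The first is the constant term of its expansion at small $\xi$, and
the second is its limit at large $\xi$. The result of Ref.~\cite{Damour20} on
the $G^3$ coefficient of the PM series is thus confirmed. That coefficient,
however, does not give the order-$\alpha^3$ deflection of a body whose mass is
small compared with the momentum transfer.

The origin of the difference can be read from the kernel. At large argument,
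$\cK(y)\simeq8y+8|y|$. The first term gives the ACV value. The second gives
\be
T(\infty)-8=\frac8\pi\int\frac{d^2z}{|z|^4}\,|w|\,\partial_1w\simeq7.25 .
\ee
As $W$ is proportional to $G$, this contribution to the angle is proportional to
$G^2|G|$. It is the large-$\xi$ limit of the resummed \emph{even} PM orders, and
it cannot appear in a two-loop computation. The two terms cancel where $W>0$,
and only the region $W<0$ survives in Eq.~\eqref{B2d}. In that region the shock
advances the field of the body relative to the body itself.

A transmutation of the $G^4$ term into a term of order $G^3$ was anticipated in
Ref.~\cite{Damour19}, though with an extra factor $\ln G$. We find no such
factor in the total angle. We have not isolated a conservative part, to which
that argument referred.

The logarithm \eqref{Llim}, whose presence in the radiated energy was noted in
Ref.~\cite{Saavedra}, comes from the range $b/\xi\ll r\ll b$. There $W$ is a
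pure quadrupole, even under $\br\to-\br$. The corresponding radiation carries
away longitudinal momentum, but it gives no transverse recoil in the frame of
the deflected body. This is consistent with the concentration of high-frequency
radiation in narrow cones found in Refs.~\cite{GV,CCCV}.

Our disagreement with Eq.~(24) of Ref.~\cite{Saavedra} concerns only the passage
from the impulse to the angle. In the notation of that paper, the direction of
the outgoing momentum depends on $\hat b\cdot f_\perp+2Gf^-/b$, in which the
logarithms cancel. The angle printed in its Eq.~(23) contains
$\hat b\cdot f_\perp+Gf^-/b$ instead, and so is not the angle between the two
momenta.

Let us finally state the limits of our derivation. It is a first-order
self-force computation, in which $\alpha\to0$ is taken before $\xi\to\infty$.
The perturbation does stay small as $\xi$ grows: since $0<\partial_vg<4$, the
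data \eqref{A} are bounded by a constant times $\alpha^2|w|/|z|^2$, uniformly at
large $\xi$. Nevertheless, the loss must remain small, which requires
$\alpha^2\ln\xi\ll1$. We therefore expect Eq.~\eqref{main} to describe the range
$1\ll\xi\ll e^{\pi/(16\alpha^2)}$. We have not bounded the higher self-force
orders. Whether the direction of the body remains insensitive to the logarithmic
loss beyond this range is left open.

\end{document}
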